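\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent{\em Proof:}}{\hfill$\square$\par\vspace{3mm}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAo}{\mathcal A_0}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cBH}{\mathcal B(\mathcal H)}
\newcommand{\un}{\mathbf 1}
\newcommand{\oG}{\overline G}
\newcommand{\oR}{\overline R}

\title{\bf Almost Inner Derivations and Algebras of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz and Grundling proved that the pseudo--resolvents which implement an
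abelian Lie algebra of derivations on a primitive C*--algebra, and lie in its
domain, can be adjusted so as to obey the relations of the resolvent algebra.
We give a short proof of their theorem in full generality. The domain of the
derivations is embedded in an algebra of fractions, where its commutant
consists of the scalars and the derivations become inner. The generators can
then be chosen on a basis and extended linearly, and each relation follows by
a one--line computation. Selfadjointness, cores and cohomology are not needed.
\end{abstract}

\section{Introduction and Framework}

An infinitesimal symmetry of a quantum system determines its generator only up
to a constant. Commuting symmetries may therefore have generators whose
commutator is a nonzero number, as position and momentum do. Buchholz and
Grundling \cite{BG} gave a C*--algebraic account of this phenomenon and showed
that it leads to the resolvent algebra of \cite{BG1}. The purpose of this
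article is to simplify the proof of their main result \cite[Theorem~3.6]{BG}.
We start by recalling its hypotheses.

\medskip\noindent
\textbf{(I)} \ $\cA$ is a unital C*--algebra with a faithful irreducible
representation, $\cAo\subset\cA$ is a norm dense unital *--subalgebra, and
$X$ is a real Lie algebra of arbitrary dimension. The action
$f\mapsto\delta_f$ is an injective Lie homomorphism from $X$ into the
*--derivations $\cAo\to\cAo$. It is called \emph{ergodic} if the common kernel
of the $\delta_f$ is $\CC\un$.

\medskip
Generators are usually unbounded, so they enter through a bounded substitute.

\medskip\noindent
\textbf{Definition:} \ A \emph{pseudo--resolvent} is a function
$R:\RR\backslash\{0\}\to\cA$, not identically zero, with
$R(\lambda)-R(\mu)=i(\mu-\lambda)R(\lambda)R(\mu)$ and
$R(\lambda)^*=R(-\lambda)$.

\medskip
In particular $R(\lambda)^*-R(\lambda)=2i\lambda R(\lambda)^*R(\lambda)$,
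whence $\|R(\lambda)\|\le|\lambda|^{-1}$. As usual, the Neumann series
$R(z)=\sum_{n\geq0}i^n(\lambda-z)^nR(\lambda)^{n+1}$ on the discs
$|z-\lambda|<|\lambda|$ continue $R$ analytically to $\CC\backslash i\RR$.
The continuation takes its values in the commutative C*--algebra generated by
the $R(\lambda)$, and by the identity theorem
\begin{equation}\label{res}
R(z)-R(w)=i(w-z)R(z)R(w)\,,\qquad R(z)^*=R(-\bar z)\,.
\end{equation}

\noindent
\textbf{(II)} \ The action is \emph{almost inner}: to each $f\in X$ there
belongs a pseudo--resolvent $R(\,\cdot\,,f)$ with
\begin{equation}\label{inner}
R(\lambda,f)\,\delta_f(A)\,R(\lambda,f)=i\,[A,R(\lambda,f)]\,,
\qquad A\in\cAo\,,\ \lambda\in\RR\backslash\{0\}\,.
\end{equation}

\noindent
\textbf{(III)} \ These pseudo--resolvents can be, and are, chosen such that
$R(z,f)\in\cAo$ for all $z\in\CC\backslash i\RR$.

\medskip\noindent
\textbf{Definition:} \ $(X,\cA)$ is a \emph{flat Lie C*--system} if (I)--(III)
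hold and $X$ is abelian. The C*--algebra generated by all $R(\lambda,f)$ is
denoted by $\cR$.

\medskip\noindent
\textbf{Remark:} \ The zero function is also excluded in \cite{BG}, explicitly
for $f=0$ and tacitly in the proof of Lemma~2.1 there. This is necessary,
since it solves (\ref{inner}) for every derivation. An ergodic action of
$X=\RR$, say on an irrational rotation algebra, would otherwise qualify,
although $\RR$ carries no symplectic form.

\medskip
The proof in \cite{BG}, the only one known to us, passes through eleven
lemmas. It constructs selfadjoint generators from Kato's theorem on
pseudo--resolvents, exhibits joint cores for finite families of them, and
derives an unbounded Schur lemma from Kadison's transitivity theorem. The
generators are then corrected twice: first by Acz\'el's solution of a cocycle
equation, to make them additive, and then to make them homogeneous. We avoid
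these steps by placing all generators in a single algebra, where they can be
added and multiplied freely. The only further tools are von Neumann's density
theorem and the existence of a basis of $X$.

The method comes from ring theory. Our algebra is a concrete Ore
localization \cite{Ore}, built from partially defined maps in the manner of
Martindale \cite{Ma}. Lemma~\ref{schur} is an operator version of his argument
for the identity $axb=bxa$. Derivations that become inner in a ring of
quotients are familiar from the work of Kharchenko \cite{Kh}. Fractions have
been applied to unbounded representations by Schm\"udgen \cite{Sch} and Vargas
Le-Bert \cite{Va}, who start from the unbounded elements and adjoin their
resolvents; our condition on denominators corresponds to condition (IA) in
\cite{Sch}. From \cite{BG} we retain the observation that pseudo--resolvents
can be moved past $\cAo$ and are therefore injective, the idea of producing
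constants by a Schur lemma and absorbing them into the spectral parameter, and
the argument for non--degeneracy. A basis of $X$ is used there as well, in the
second correction. No result of these papers is assumed.

In Sect.~2 we construct the algebra of fractions. In Sect.~3 we locate the
generators in it and prove the theorem, followed by the accompanying
uniqueness statement. Sect.~4 comments on the hypotheses.

\section{Algebraic structure}

By (I) we may suppose that $\cA$ acts irreducibly on a Hilbert space $\cH$.
Then $\cAo$ is weakly dense in $\cBH$ by von Neumann's theorem. As denominators
we take the elements of
\[
\cS\doteq\{S\in\cAo : S\neq0,\ S\cAo=\cAo S\}\,.
\]
The kernel and the closure of the range of any $S\in\cS$ are invariant under
$\cAo$. By irreducibility, $S$ is injective and has dense range. In
particular, $\cS$ is closed under products. It contains $\un$.

A linear operator $K$, defined on a subspace of $\cH$, is called a
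\emph{fraction} if $KS\in\cAo$ for some $S\in\cS$. This includes the
requirement that $K$ be defined on $S\cH$. Two fractions $K,K'$ are
\emph{equivalent} if $KS=K'S\in\cAo$ for some $S\in\cS$. Sums and products of
operators are taken on their natural domains.

\begin{Lemma}\label{frac}
The equivalence classes of fractions form a unital algebra $\cQ$. It contains
$\cAo$ as a subalgebra, and every $S\in\cS$ is invertible in $\cQ$.
\end{Lemma}
\begin{Proof}
Let $KS=K'S\in\cAo$ and $LT=L'T\in\cAo$ with $S,T\in\cS$, and put
$U\doteq TS\in\cS$. Since $U$ lies in both $S\cAo$ and $T\cAo$, it is a common
denominator:
\[
KU=K'U\in\cAo\,,\qquad LU=L'U\in\cAo\,.
\]
Moreover $LU=(LT)S=SA$ for some $A\in\cAo$, so that
\[
KLU=KSA=K'SA=K'L'U\in\cAo\,.
\]
Thus equivalence is transitive, linear combinations and products of fractions
are fractions, and these operations respect equivalence. The common
denominator also shows that two fractions are equivalent if they agree
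wherever both are defined. This applies to the two sides of each algebra
axiom, so $\cQ$ is a unital algebra. The map $\cAo\to\cQ$ is injective because
denominators have dense range. Finally, the operator $S^{-1}$ on $S\cH$ is a
fraction, and its class is inverse to $S$.
\end{Proof}

We call an element of $\cQ$ \emph{symmetric} if it is represented by a
symmetric operator. If $K,L$ are symmetric, then so are their real linear
combinations and $i[K,L]$, since this is true of operators on their natural
domains.

\begin{Lemma}\label{schur}
If $K\in\cQ$ commutes with $\cAo$, then $K=c\un$ for some $c\in\CC$. If $K$ is
also symmetric, then $c$ is real.
\end{Lemma}
\begin{Proof}
Choose $S\in\cS$ with $B\doteq KS\in\cAo$. For $A\in\cAo$,
\[
BAS=K(SA)S=(SA)KS=SAB\,.
\]
By weak density, the equality $BAS=SAB$ holds for all $A\in\cBH$. Fix vectors
$\Psi,\Omega$ with $\langle\Psi,S\Omega\rangle=1$. Taking
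$A=\langle\Psi,\,\cdot\,\rangle\,\Phi$ and applying both sides to $\Omega$, we
get $B\Phi=c\,S\Phi$ for every $\Phi\in\cH$, where
$c\doteq\langle\Psi,B\Omega\rangle$. Hence $K=BS^{-1}=c\un$. Any operator
representing $K$ thus has the eigenvalue $c$, which is real if that operator
is symmetric.
\end{Proof}

\section{Generators}

From now on $(X,\cA)$ is a flat Lie C*--system. We first observe that its
derivations are inner in $\cQ$.

\begin{Lemma}\label{gen}
For each $f\in X$ there is a symmetric $G_f\in\cQ$ such that, in $\cQ$,
\[
\delta_f(A)=i\,[G_f,A]\,,\qquad R(z,f)=(iz\un+G_f)^{-1}
\]
for all $A\in\cAo$ and $z\in\CC\backslash i\RR$.
\end{Lemma}
\begin{Proof}
Put $R\doteq R(1,f)$. By (\ref{res}),
\begin{equation}\label{shift}
R(z,f)\big(\un+i(z-1)R\big)=R\,,
\end{equation}
so $R\ne0$, as otherwise all $R(z,f)$ would vanish. Relation (\ref{inner}) can
be written in either of the forms
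\[
AR=R\big(A-i\delta_f(A)R\big)\,,\qquad RA=\big(A+iR\,\delta_f(A)\big)R\,.
\]
Hence $R\in\cS$, and we may put $G_f\doteq R^{-1}-i\un$. This operator is
symmetric on $R\cH$, because $R^*G_fR=R^*-iR^*R=\frac12(R^*+R)$ is selfadjoint.
Multiplying (\ref{inner}) at $\lambda=1$ on both sides by $R^{-1}$ gives the
first formula. Multiplying (\ref{shift}), whose factors commute, by $R^{-1}$
gives the second.
\end{Proof}

We can now prove the theorem of Buchholz and Grundling.

\begin{Theorem}\label{main}
For every flat Lie C*--system $(X,\cA)$ there exist a skew--symmetric bilinear
form $\sigma:X\times X\to\RR$ and pseudo--resolvents $\oR(\,\cdot\,,f)$,
$f\in X$, with values in $\cR\cap\cAo$, which satisfy (\ref{inner}) and the
following relations for all $f,g\in X$ and
$\lambda,\mu,c\in\RR\backslash\{0\}$:
\begin{itemize}
\item[(i)] $[\oR(\lambda,f),\oR(\mu,g)]
 =i\sigma(f,g)\,\oR(\lambda,f)\,\oR(\mu,g)^2\,\oR(\lambda,f)$;
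\item[(ii)] if $\lambda+\mu\neq0$, then
\[
\oR(\lambda+\mu,f+g)\big(\oR(\lambda,f)+\oR(\mu,g)
 +i\sigma(f,g)\,\oR(\lambda,f)^2\,\oR(\mu,g)\big)
 =\oR(\lambda,f)\,\oR(\mu,g)\,;
\]
\item[(iii)] $c\,\oR(c\lambda,cf)=\oR(\lambda,f)$;
\item[(iv)] $\delta_f(\oR(\mu,g))=\sigma(f,g)\,\oR(\mu,g)^2$.
\end{itemize}
The form $\sigma$ is non--degenerate whenever $\delta$ is ergodic.
\end{Theorem}
\begin{Proof}
Let $f\mapsto\oG_f$ be the real linear map $X\to\cQ$ which agrees with
$f\mapsto G_f$ on some basis of $X$. Each $\oG_f$ is symmetric, and
$\delta_f=i[\oG_f,\,\cdot\,]$ on $\cAo$ by linearity of $\delta$. Therefore
$G_f-\oG_f$ commutes with $\cAo$. So does $[\oG_f,\oG_g]$, since the Jacobi
identity gives
\[
\big[[\oG_f,\oG_g],A\big]=-(\delta_f\delta_g-\delta_g\delta_f)(A)=0\,,
\qquad A\in\cAo\,.
\]
By Lemma~\ref{schur} there are real numbers $\gamma(f)$ and $\sigma(f,g)$ with
\begin{equation}\label{ccr}
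\oG_f=G_f-\gamma(f)\un\,,\qquad[\oG_f,\oG_g]=i\sigma(f,g)\un\,.
\end{equation}
The second equation shows that $\sigma$ is bilinear and skew--symmetric.
Using Lemma~\ref{gen}, put
\begin{equation}\label{new}
\oR(\lambda,f)\doteq R(\lambda+i\gamma(f),f)=(i\lambda\un+\oG_f)^{-1}\,.
\end{equation}
The first expression is a pseudo--resolvent by (\ref{res}), and it lies in
$\cR$ and, by (III), in $\cAo$. The second expression yields (iii) at once.

Now abbreviate $R\doteq\oR(\lambda,f)$ and $T\doteq\oR(\mu,g)$. Then
$\delta_f(A)=i[R^{-1},A]$, which becomes (\ref{inner}) on multiplication by
$R$ from both sides. Relation (iv) follows from (\ref{ccr}):
\[
\delta_f(T)=i\,[R^{-1},T]=-i\,T\,[R^{-1},T^{-1}]\,T=\sigma(f,g)\,T^2 .
\]
Inserting this into (\ref{inner}) with $A=T$ gives (i). Next,
$[T^{-1},R]=-i\delta_g(R)=i\sigma(f,g)R^2$ by (iv), so
\[
(R^{-1}+T^{-1})\,RT=T+R+[T^{-1},R]\,T=R+T+i\sigma(f,g)\,R^2\,T\,.
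\]
This is (ii), because $R^{-1}+T^{-1}=i(\lambda+\mu)\un+\oG_{f+g}$ is the
inverse of $\oR(\lambda+\mu,f+g)$.

Finally, let $\delta$ be ergodic and suppose that $\sigma(f,g)=0$ for all $f$.
By (iv), $T$ is a multiple of $\un$. Hence $\delta_g=i[T^{-1},\,\cdot\,]=0$,
and $g=0$ since $\delta$ is injective.
\end{Proof}

The same lemmas give the uniqueness result \cite[Proposition~3.7]{BG}.

\begin{Proposition}\label{unique}
Any family of pseudo--resolvents $R'(\,\cdot\,,f):\RR\backslash\{0\}\to\cAo$,
$f\in X$, which satisfies (\ref{inner}) generates the C*--algebra $\cR$.
\end{Proposition}
\begin{Proof}
The algebra $\cQ$ was defined without reference to pseudo--resolvents. So the
proof of Lemma~\ref{gen}, with $z$ kept real, gives a symmetric $G'_f\in\cQ$
which implements $\delta_f$ and satisfies
$R'(\lambda,f)=(i\lambda\un+G'_f)^{-1}$. By Lemma~\ref{schur},
$G'_f=G_f-c_f\un$ with $c_f\in\RR$. Thus $R'(\lambda,f)=R(\lambda+ic_f,f)$
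and, by analytic continuation, $R(\lambda,f)=R'(\lambda-ic_f,f)$. Each family
therefore lies in the C*--algebra generated by the other.
\end{Proof}

\noindent
\textbf{Remark:} \ As in \cite{BG}, one can go on to identify $\cR$ when
$\delta$ is ergodic. By (\ref{new}), $\oR(\lambda,0)=-(i/\lambda)\un$. Together
with (i)--(iii) and the pseudo--resolvent identities, this completes the
defining relations of the resolvent algebra $\cR(X,\sigma)$
\cite[Definition~3.1]{BG1}. We thus have a representation of $\cR(X,\sigma)$ on
$\cH$, whose image is $\cR$ by Proposition~\ref{unique}. It is regular, meaning
that all $\oR(1,f)$ are injective, since these operators lie in $\cS$ by the
proof of Lemma~\ref{gen}. For non--degenerate $\sigma$ every regular
representation is faithful \cite[Theorem~4.10]{BG1}, so
$\cR\cong\cR(X,\sigma)$.

\section{Concluding remarks}

No cocycle equation had to be solved above because the symmetric elements of
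$\cQ$ that implement the $\delta_f$ form a real vector space. This space maps
linearly onto $X$ with kernel $\RR\un$, and $f\mapsto\oG_f$ is just a linear
section.

The construction of that section does not require $X$ to be abelian. For any
Lie algebra satisfying (I)--(III), the element $i[\oG_f,\oG_g]-\oG_{[f,g]}$ is
symmetric and commutes with $\cAo$, so Lemma~\ref{schur} yields
\[
[\oG_f,\oG_g]=-i\,\oG_{[f,g]}+i\sigma(f,g)\un\,,\qquad\sigma(f,g)\in\RR\,.
\]
Hence the $i\oG_f$ and $i\un$ span a central extension of $X$ inside $\cQ$.
Condition (III), on the other hand, is what makes the pseudo--resolvents
admissible as denominators. The problem raised in \cite{BG} of treating
non--abelian actions without it is not addressed by the present argument.

\end{document}
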